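\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of Hochman's theorem on analytic maps\\ of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that only countably many real-analytic maps take one
Cantor set in $\R$ onto another. It uses no distortion estimates and no
vector fields.
\end{abstract}

\section{Introduction}

By a Cantor set in $\R$ we mean a non-empty compact nowhere dense set without
isolated points. For Cantor sets $X,Y\subseteq\R$, let $\End^{\omega}(X,Y)$ be
the set of surjections $X\to Y$ that are restrictions of real-analytic
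functions on open intervals containing $X$. By the identity theorem, such a
map has a well-defined analytic germ at each point of $X$, and any one of these
germs determines the map.

The purpose of this note is to simplify the proof of the following result.

\begin{thm}[Hochman \cite{Hochman}]\label{thm:main}
For any Cantor sets $X,Y\subseteq\R$, the set $\End^{\omega}(X,Y)$ is at most
countable.
\end{thm}

Two approaches to the main step are known to us. The first goes through
Hector's lemma, which says that point stabilizers are cyclic in a group of
orientation-preserving analytic circle diffeomorphisms with an exceptional
minimal set. See Navas \cite[Proposition 3.5]{Navas}, whose relevance is
pointed out in \cite{Hochman}, and Matsuda \cite[Proposition 3.7]{Matsuda}.
These arguments construct flows, and depend on Szekeres's theorem.

The second is Hochman's own, and is elementary. It is based on
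\emph{leading gaps}: gaps that are longer than all gaps lying closer to a given
fixed point. Hochman follows an orbit of leading gaps, bounds the distortion
along it, and deduces that the number of leading gaps between successive
members of the orbit stabilizes. Concave and convex maps require separate
arguments, and in the convex case the orbit has to be assembled from finite
backward orbits.

From \cite{Hochman} we take the reduction to local symmetries, the notion of a
leading gap, and the idea of ending with a monotone sequence of integers. The
new ingredient is to measure gaps by $e^{\sqrt{x}}\,dx$ instead of by length.
In the corresponding coordinate, \emph{every} analytic germ that fixes $0$ and
moves small positive numbers to the right is convex. Such a germ sends leading
gaps to leading gaps. Since it moves them towards the beginning of their list,
and preserves their order, it is eventually a shift of the list. This removes
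the distortion bounds, the construction of orbits, and the distinction between
concave and convex maps. Apart from the weight, only calculus and elementary
topology are needed.

Some regularity beyond smoothness is necessary here. Funar and Neretin
\cite{FunarNeretin} proved that a sparse Cantor set has a countable group of
$C^{1}$ symmetries, but gave examples showing that general Cantor sets can have
uncountably many smooth ones.

\section{Proof}

We reduce Theorem \ref{thm:main} to a statement about germs, and then prove
that statement. A \textbf{gap} of a closed set $Z\subseteq\R$ is a connected
component of $\R\setminus Z$. There are only countably many gaps.

\subsubsection*{Reduction to germs at an endpoint of a gap}

\begin{lem}\label{lem:local}
Let $f\in\End^{\omega}(X,Y)$. There are an endpoint $p$ of a gap of $X$ and a
right endpoint $q$ of a gap of $Y$ such that $f(p)=q$, $f'(p)\neq0$, and
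\begin{equation}\label{eq:local}
x\in X\iff f(x)\in Y\qquad\text{for all $x$ near $p$.}
\end{equation}
\end{lem}

\begin{proof}
As $f$ is not constant, $f'$ has finitely many zeros in $[\min X,\max X]$. They
cut this interval into finitely many closed intervals $I$, and $f$ is injective
on each. The finitely many closed sets $f(X\cap I)$ cover $Y$, so one of them
contains a non-empty relatively open set $V\subseteq Y$. Fix this $I$.

Right endpoints of gaps are dense in $Y$, and $Y$ has no isolated points, so we
can choose such an endpoint $q\in V\setminus f(\partial I)$. Then $q=f(p)$ for
some $p\in X$ interior to $I$, and $f'(p)\neq0$. If $x$ is near $p$ and
$f(x)\in Y$, then $x\in I$ and $f(x)\in V\subseteq f(X\cap I)$, so $x\in X$ by
injectivity. This proves \eqref{eq:local}, the other implication being trivial.
Finally, $Y$ misses an interval on one side of $q$, so $X$ misses an interval
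on one side of $p$. Thus $p$ is an endpoint of a gap.
\end{proof}

The statement about germs is a local form of Hector's lemma.

\begin{prop}\label{prop:germs}
Let $Z\subseteq\R$ be a closed nowhere dense set that accumulates at $0$ from
the right. Let $\Gamma$ be the group of real-analytic germs $h$ at $0$ such
that $h(0)=0$, $h'(0)>0$, and $x\in Z\iff h(x)\in Z$ for all $x$ near $0$.
Then $\Gamma$ is trivial or infinite cyclic.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given the proposition]
For each $f\in\End^{\omega}(X,Y)$ choose $p,q$ as in Lemma \ref{lem:local}.
Sorting the maps by $p$, $q$ and the sign of $f'(p)$ gives countably many
classes. Fix a class and a member $g$ of it. For $f$ in this class, the germ
$h=f\circ g^{-1}$ fixes $q$, has $h'(q)>0$, and by \eqref{eq:local} satisfies
$y\in Y\iff h(y)\in Y$ near $q$. Since $q$ is the right endpoint of a gap and
is not isolated in $Y$, the proposition applies to $Z=Y-q$. So there are only
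countably many possibilities for $h$, and each determines $f$, whose germ at
$p$ is $h\circ g$.
\end{proof}

\subsubsection*{The action of expanding germs on intervals}

Call an analytic germ $h$ with $h(0)=0$ \textbf{expanding} if $h(x)>x$ for all
small $x>0$. Define the \textbf{mass} of an interval $I\subseteq(0,\infty)$ by
\[
\mu(I)=\int_{I}e^{\sqrt{x}}\,dx.
\]

\begin{lem}\label{lem:mass}
If $h$ is expanding, there is a $\delta>0$ such that for any open intervals
$I,J\subseteq(0,\delta)$, with $I$ entirely to the left of $J$,
\[
\mu(I)\leq\mu(J)\quad\implies\quad\mu(h(I))\leq\mu(h(J)).
\]
\end{lem}

\begin{proof}
Put $\lambda=h'(0)\geq1$. Near $0$ the map $h$ is increasing, and
$\mu(h(I))=\int_{I}\rho\,d\mu$, where
$\rho(x)=h'(x)\,e^{\sqrt{h(x)}-\sqrt{x}}$. We have
\[
(\log\rho)'(x)=\frac{h''(x)}{h'(x)}
+\frac{1}{2\sqrt{x}}\left(h'(x)\sqrt{\frac{x}{h(x)}}-1\right).
\]
This is positive for small $x>0$. Indeed, if $\lambda>1$, the first term is
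bounded and the bracket tends to $\sqrt{\lambda}-1>0$, so the sum tends to
$+\infty$. If $\lambda=1$, then $h(x)=x+cx^{k}+\cdots$ with $c>0$ and $k\geq2$.
So for small $x>0$ we have $h''(x)>0$ and $h'(x)>h(x)/x>\sqrt{h(x)/x}$, and
both terms are positive.

Thus $\rho$ increases on some interval $(0,\delta)$. If $t$ is the left
endpoint of $J$, then
\[
\mu(h(I))\leq\rho(t)\mu(I)\leq\rho(t)\mu(J)\leq\mu(h(J)).\qedhere
\]
\end{proof}

\subsubsection*{The shift on leading gaps}

\begin{proof}[Proof of Proposition \ref{prop:germs}]
We consider only gaps of $Z$ contained in $(0,1)$. Call one of them
\textbf{leading} if no gap to its left has greater mass.

Every interval $(0,\varepsilon)$ contains gaps, because $Z$ is nowhere dense
and accumulates at $0$ from the right. Their total mass is finite, so one of
them has maximal mass, and it is leading. Also, only finitely many leading gaps
lie to the right of a given gap $J$, since each has mass at least $\mu(J)$.
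The leading gaps can therefore be listed from right to left as
$J_{1},J_{2},\ldots$, and they converge to $0$.

Let $h\in\Gamma$ be expanding. For small $\delta>0$, it maps the gaps in
$(0,\delta)$ bijectively onto the gaps in $(0,h(\delta))$, preserving their
order. By Lemma \ref{lem:mass}, it takes leading gaps near $0$ to leading gaps.
So for all large $n$ we can write
\[
h(J_{n})=J_{n-d_{n}},
\]
and $d_{n}\geq1$ because $h(x)>x$. Since $h(J_{n+1})$ lies to the left of
$h(J_{n})$, we have $n+1-d_{n+1}>n-d_{n}$, that is, $d_{n+1}\leq d_{n}$.
A non-increasing sequence of positive integers is eventually constant, so $h$
eventually shifts the sequence $(J_{n})$ by a fixed non-zero amount.

Now let $h\in\Gamma$ be any germ other than the identity. By analyticity,
$h(x)-x$ has constant non-zero sign for small $x>0$, so $h$ or $h^{-1}$ is
expanding. Hence there is an integer $d(h)\neq0$ such that
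\[
h(J_{n})=J_{n-d(h)}\qquad\text{for all large }n.
\]
With $d(\mathrm{id})=0$, this defines a homomorphism $d:\Gamma\to\mathbb{Z}$
with trivial kernel.
\end{proof}

\subsubsection*{Remarks}

The weight is needed only for germs with $h'(0)>1$. An expanding germ with
$h'(0)=1$ is already convex to the right of $0$, whereas $2x-x^{2}$, for
instance, is not. The infinite slope of $\sqrt{x}$ at $0$ outweighs any bounded
value of $h''/h'$, which is why one weight serves for all germs.

In Proposition \ref{prop:germs}, analyticity served only to give $h(x)-x$ a
non-zero Taylor coefficient. The same proof therefore applies to any group of
orientation-preserving $C^{\infty}$ germs that fix $0$ and preserve $Z$,
provided that only the identity has Taylor series $x$.

Surjectivity was used only in Lemma \ref{lem:local}, and there it is enough
that $f(X)$ be a subset of $Y$ with non-empty relative interior. So Theorem
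\ref{thm:main} holds for this larger class of maps. This also recovers
\cite[Corollary 1.2]{Hochman}, the countability of the maps $X\to Y$ that are
analytic near $X$ and open off a finite set: cut $X$, at finitely many rational
points outside $X$, into Cantor sets on whose convex hulls the map is analytic,
and apply the statement to each piece.

\section{Problems}

The argument does not settle the questions raised in
\cite[Section 3]{Hochman}. The one closest to it may be put as follows.

\begin{problem}[after \cite{Hochman}]
For which Cantor sets $X\subseteq\R$ are there only countably many non-constant
analytic maps $f$ with $f(X)\subseteq X$?
\end{problem}

By the last remark, only maps whose image is nowhere dense in $X$ remain to be
counted. For these \eqref{eq:local} fails, and the image of a gap need not be a
gap.

\end{document}
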